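\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}
\title[The solenoid in the Kuznetsov system]{The Smale--Williams solenoid in the Kuznetsov system for an unbounded set of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Poincar\'e map of Kuznetsov's system of two coupled non-autonomous van der Pol oscillators has a uniformly hyperbolic attractor whenever the modulation is slow and the coupling lies in a wide window of small values. On this attractor the map is conjugate to the shift of the dyadic solenoid.

Hyperbolicity was previously known near one parameter point, by a computer assisted proof of Wilczak, and the topological type of the attractor had not been determined. Our proof uses no computer.
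\end{abstract}
\keywords{Uniform hyperbolicity, solenoid, van der Pol oscillator, averaging}
\subjclass[2020]{37D05, 37D45, 34D45, 34C29}
\maketitle

\section{Introduction.}

Uniformly hyperbolic attractors are the best understood chaotic attractors, and the Smale--Williams solenoid is the standard example \cite{KH}. It is easy to construct a map that has one. It is much harder to prove that a given differential equation of physical origin does.

Kuznetsov \cite{K} found numerical evidence of such an attractor in the system
\begin{equation}\label{eq:vpo}
\begin{cases}
\dot x=\omega_0u,\\
\dot u=-\omega_0x+\left(A\cos(2\pi t/T)-x^2\right)u+(\eps/\omega_0)\,y\cos(\omega_0t),\\
\dot y=2\omega_0v,\\
\dot v=-2\omega_0y+\left(-A\cos(2\pi t/T)-y^2\right)v+(\eps/2\omega_0)\,x^2.
\end{cases}
\end{equation}
The parameters are positive and $\omega_0T/2\pi$ is an integer, so the vector field is $T$-periodic. We write $P$ for the map that takes the state at time $0$ to the state at time $T$. The two oscillators are excited in turn, and each is started by the other. Kuznetsov's heuristic is that the term $x^2$ doubles the phase, while the term $y\cos(\omega_0t)$ hands it back unchanged.

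For the parameter values
\begin{equation}\label{eq:point}
(\omega_0,A,T,\eps)=(2\pi,\,5,\,6,\,1/2)
\end{equation}
Wilczak \cite[Theorems 1 and 2]{W} proved, with computer assistance, that $P$ has a compact connected positively invariant set whose maximal invariant subset is uniformly hyperbolic, with one unstable direction. He also proved that this subset contains a fixed point and an orbit of period two. These theorems concern one parameter point and, by robustness, a small neighborhood of it. They do not assert that the attractor is a solenoid, or that it is transitive.

Put $\T=\R/2\pi\mathbb Z$. For $d\ge2$ the \emph{solenoid of degree $d$} is the space
\[
\Sigma_d=\{(\theta_l)\in\T^{\mathbb Z}:\ \theta_{l+1}=d\,\theta_l\ \text{ for all } l\},
\]
on which the shift acts by $(\theta_l)\mapsto(\theta_{l+1})$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $M>0$ there is $c>0$ with the following property. Assume that $\omega_0T/2\pi\in\mathbb N$ and
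\begin{equation}\label{eq:region}
A\le M\omega_0,\qquad AT\ge\frac1c,\qquad
\frac{\eps}{\omega_0A},\ \frac{\eps}{\omega_0\sqrt A}\in\Big[e^{-cAT},\ \frac{c}{\sqrt{AT}}\Big].
\end{equation}
Then there is a solid torus $\mathcal B\subset\R^4$, homeomorphic to the product of a circle and a closed $3$-ball, such that
\begin{enumerate}
\item $P(\mathcal B)\subset\operatorname{int}\mathcal B$,
\item $P$ is uniformly hyperbolic on $\mathcal A=\bigcap_{N>0}P^N(\mathcal B)$, with one unstable and three stable directions,
\item $P|_{\mathcal A}$ is topologically conjugate to the shift on $\Sigma_2$.
\end{enumerate}
\end{theorem}

In particular, for \emph{every} $A,\omega_0>0$ and every sufficiently large $T\in(2\pi/\omega_0)\mathbb N$, the system has a solenoid for a whole interval of $\eps$. The ratio $A/\omega_0$ need not be small, so strongly nonlinear oscillators are included. The constant $c$ is also uniform in the weakly nonlinear limit $A/\omega_0\to0$. For example, the theorem applies for all large integers $N$ to each of the families
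\[
(2\pi,\,5,\,6N,\,\tfrac1{2N}),\qquad(2\pi N,\,5N,\,6,\,\tfrac12),\qquad(2\pi N,\,5,\,6N,\,\tfrac12),
\]
all of which start at (\ref{eq:point}). We do not compute $c$, and so we make no claim about the point (\ref{eq:point}) itself.

The second theorem describes the dynamics on $\mathcal A$ and shows that its basin is large.

\begin{theorem}\label{thm:dynamics}
In Theorem~\ref{thm:main} the map $P|_{\mathcal A}$ is topologically mixing, has entropy $\log2$, and its $N$-th iterate has exactly $2^N-1$ fixed points. Moreover, given $\gamma\in(0,\frac14]$ and $\Lambda>1$, the constant $c=c(M,\gamma,\Lambda)$ can be chosen so that
\begin{enumerate}
\item for every invariant measure on $\mathcal A$, one Lyapunov exponent lies in the interval $[\log(2-\gamma),\log(2+\gamma)]$ and the other three are at most $\log\gamma$,
\item $P$ maps the set $\{A/\Lambda\le x^2+u^2\le\Lambda A,\ y^2+v^2\le\Lambda A\}$ into $\mathcal B$.
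\end{enumerate}
\end{theorem}

The same proof gives solenoids of every degree $d\ge2$ when the frequencies are in the ratio $1:d$, see Theorem~\ref{thm:general}.

Apart from \cite{W}, the work on hyperbolicity in (\ref{eq:vpo}) that we know of is numerical or formal. Kuznetsov and Sataev \cite{KS} tested the cone conditions numerically. Kuptsov, Kuznetsov and Sataev \cite{KKS} did the same for the averaged amplitude equations, and gave the heuristic derivation of the doubling map for them. Solenoids of higher degree were observed in a related model in \cite{DKK}.

On the analytic side, Shilnikov and Turaev proved that solenoids are born in certain homoclinic bifurcations, see \cite{SST} and the references there. Their argument ends with a criterion for maps of a solid torus. Criteria of this kind, known as annulus principles, were developed further by Glyzin, Kolesov and Rozov \cite{GKR}. We use a simple special case, and our task is to verify it for (\ref{eq:vpo}).

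This requires control of the derivative of the flow over a long time, during which each oscillator passes through a Hopf bifurcation, jumps to its limit cycle and follows it to large amplitude. We use classical averaging transformations \cite{SVM} to construct one system of amplitude--phase coordinates that covers all these stages. In these coordinates the phase dependent terms have a small time integral along the relevant solutions. The phase is passed on in a short time window, where the problem reduces to the usual inner equation for slow passage through a bifurcation (compare \cite{H}) and a linear equation driven by it.

Section~\ref{sec:theory} contains the criterion and the coordinates. In Section~\ref{sec:estimates} we follow solutions and their variations over half a period. Theorems~\ref{thm:main} and~\ref{thm:dynamics} are proved in Section~\ref{sec:applications}.

\section{Theoretical background.}\label{sec:theory}

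\subsection{A criterion for the solenoid.}
A compact invariant set of a diffeomorphism is \emph{uniformly hyperbolic} if the tangent bundle over it has an invariant splitting $E^u\oplus E^s$ such that forward iterates contract $E^s$, and backward iterates contract $E^u$, at a uniform exponential rate. By the cone criterion \cite[Corollary 6.4.8]{KH}, it suffices to find cones around two complementary subspaces such that the derivative maps the first strictly into itself and expands its vectors uniformly, and the inverse derivative does the same for the second.

The next statement is a special case of the annulus principle \cite{SST,GKR}. We include a short proof. On $\R\times\R^3$ we use the norm $\max(|\psi|,|v|)$.

\begin{theorem}\label{thm:criterion}
Let $d\ge2$ be an integer, let $Q\subset\R^3$ be compact and convex, and put $\mathcal B=\T\times Q$. Let $P$ be a diffeomorphism of a neighborhood of $\mathcal B$ onto its image. Assume that $P(\mathcal B)\subset\operatorname{int}\mathcal B\ne\emptyset$ and
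\[
\|DP-\operatorname{diag}(d,0,0,0)\|\le\gamma\le\tfrac14\quad\text{on }\mathcal B.
\]
Then $\mathcal A=\bigcap_{N>0}P^N(\mathcal B)$ is uniformly hyperbolic and $\dim E^u=1$. The derivative multiplies norms by a factor in $[d-\gamma,d+\gamma]$ on $E^u$ and by at most $\gamma$ on $E^s$. The map $P|_{\mathcal A}$ is topologically conjugate to the shift on $\Sigma_d$.
\end{theorem}

\begin{proof}
Let $(\bar\psi,\bar v)=DP(\psi,v)$, where $(\psi,v)\neq0$. If $|v|\le|\psi|$, then $|\bar\psi-d\psi|\le\gamma|\psi|$ and $|\bar v|\le\gamma|\psi|$. Thus the cone $|v|\le|\psi|$ is strictly invariant and expanded. Consequently $|\bar\psi|\le|\bar v|$ implies $|\psi|<|v|$, and then $|\bar v|\le\gamma|v|$. The cone criterion gives hyperbolicity. The stated rates follow because $E^u$ and $E^s$ lie in these cones.

The degree of the first component of $P$ is an integer within $\gamma$ of $d$. Hence $P(\varphi,v)=(d\varphi+g(\varphi,v),G(\varphi,v))$, where $(g,G)\colon\mathcal B\to\R\times Q$ is $\gamma$-Lipschitz. A point of $\mathcal A$ has a unique full orbit $(\varphi_l,v_l)_{l\in\mathbb Z}$ in $\mathcal B$. The equation $s_{l+1}=ds_l+g(\varphi_l,v_l)$ has exactly one bounded real solution, namely
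\[
s_l=-\sum_{N\ge0}d^{-N-1}g(\varphi_{l+N},v_{l+N}).
\]
Putting $\theta_l=\varphi_l-s_l$ we obtain a continuous map $\mathcal A\to\Sigma_d$ that intertwines $P$ and the shift. The preimages of a given $(\theta_l)$ correspond to the fixed points of the operator
\[
(s_l,v_l)_l\mapsto\Big(\frac{s_{l+1}-g(\theta_l+s_l,v_l)}d,\ G(\theta_{l-1}+s_{l-1},v_{l-1})\Big)_l
\]
on the bounded sequences in $\R\times Q$. This operator is a contraction with constant at most $5/8$. So our map is a continuous bijection of compact metric spaces, hence a homeomorphism.
\end{proof}

\subsection{Coordinates for one oscillator.}
Consider
\begin{equation}\label{eq:one}
X'=\omega U,\qquad U'=-\omega X+(m(t)-X^2)U+f,
\end{equation}
where $f$ is an external force and
\[
\kappa:=1/\omega\in(0,M],\qquad|m|\le1,\qquad|m'|\le\delta,\qquad|m''|\le\delta^2.
\]
Put $z=X-iU$. In this subsection constants depend only on $M$. Smooth functions of $\kappa$ are understood to be smooth on the closed interval $[0,M]$.

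\begin{theorem}\label{thm:normal}
There are $r\in(0,\frac14]$ and a smooth complex function $h(J,\varphi,m,m',\kappa)$ such that, for small $\delta$, the formula
\begin{equation}\label{eq:coord}
z=2\sqrt J\,e^{i\varphi+h}
\end{equation}
defines coordinates on the region $J>0$, $|m-J|<2r$, $\varphi\in\T$, with the following properties.
\begin{enumerate}
\item The function $h$ vanishes if $\kappa=0$ or if $J=m=m'=0$. For $|m|\le r$ the coordinates cover a punctured disc of fixed radius around $z=0$. For $m>0$ and $m'=0$ the curve $J=m$ is the limit cycle of (\ref{eq:one}) with constant $m$ and $f=0$.
\item With $\rho=\log J$ and $\Delta=m-J$, equation (\ref{eq:one}) takes the form
\begin{equation}\label{eq:normal}
\begin{aligned}
\rho'&=k\Delta+g_1+R_1+fJ^{-1/2}Z_1,\\
\varphi'&=\omega+\nu+\beta\Delta+g_2+R_2+fJ^{-1/2}Z_2.
\end{aligned}
\end{equation}
The coefficients $k,\nu,\beta,g_1,g_2$ do not depend on $(\rho,\varphi)$, and
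\[
C^{-1}\le k\le C,\quad|k-1|+|\beta|\le C|m|,\quad|\nu|\le Cm^2,\quad|g_1|+|g_2|\le C\delta.
\]
The functions $Z_1,Z_2$ and their first derivatives in $(\rho,\varphi)$ are bounded by $C$. The remainder $R=(R_1,R_2)$ satisfies
\begin{equation}\label{eq:R}
\begin{gathered}
|R|\le C(\Delta^2+\delta^2),\qquad|\partial_\rho R|\le CJ(|\Delta|+\delta),\\
|\partial_\varphi R|\le C(J\Delta^2+\delta|\Delta|+\delta^2).
\end{gathered}
\end{equation}
\end{enumerate}
\end{theorem}

We start from polar coordinates $z=2\sqrt I\,e^{i\theta}$, in which
\[
(\log I)'=F-fI^{-1/2}\sin\theta,\qquad\theta'=\omega+G-\tfrac12fI^{-1/2}\cos\theta,
\]
where
\[
F=2(m-4I\cos^2\theta)\sin^2\theta,\qquad G=(m-4I\cos^2\theta)\sin\theta\cos\theta.
\]
Writing $\langle\cdot\rangle$ for the mean over the angle, we have $\langle F\rangle=m-I$ and $\langle G\rangle=0$. For constant $m$ and $f=0$ the orbits satisfy
\begin{equation}\label{eq:orbit}
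\frac{dI}{d\theta}=\frac{\kappa IF}{1+\kappa G}.
\end{equation}
This equation also makes sense for $I\le0$ and for $\kappa=0$.

\begin{lemma}\label{lem:cycle}
There are $m_0>0$ and a smooth function $\Gamma(\theta,m,\kappa)$ on $\T\times[-m_0,1]\times[0,M]$ such that $I=me^{\kappa m\Gamma}$ is a solution of (\ref{eq:orbit}) along which $1+\kappa G>0$. For $m,\kappa>0$ it is the van der Pol limit cycle.
\end{lemma}

\begin{proof}
Let $m,\kappa>0$. By Li\'enard's theorem \cite[Section 3.8]{P}, the van der Pol equation has a unique periodic orbit, which surrounds the origin and attracts all nonzero solutions. It is hyperbolic. We recall the argument, which uses Cherkas' function $E=X^2+U^2-m$ (see \cite{GS}). We have $E'=2(m-X^2)E+2(m-X^2)^2$. So $E$ has no zero on the cycle, and the integral of the divergence is
\[
\oint(m-X^2)\,dt=-\oint(m-X^2)^2E^{-1}dt\neq0.
\]

The function $Y=|z|^2\theta'=\omega(X^2+U^2)-(m-X^2)XU$ satisfies
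\[
Y'=(m-X^2)Y+2\omega X^2U^2.
\]
It is positive where the cycle meets $X=0$, hence on the whole cycle. Thus the cycle is a graph over $\theta$, and $1+\kappa G>0$ on it.

For the solution of (\ref{eq:orbit}) with $I(0)=I_0$ we have $I(2\pi)=I_0e^{\kappa\Psi}$, where
\[
\Psi(I_0,m,\kappa)=\int_0^{2\pi}\frac{F}{1+\kappa G}\,d\theta .
\]
For $m,\kappa>0$ the cycle gives a simple zero of $\Psi(\cdot,m,\kappa)$. Moreover $\Psi=2\pi(m-I_0)$ for $\kappa=0$, and $\Psi=2\pi(m-I_0)+O(m^2+I_0^2)$ near $m=I_0=0$, uniformly in $\kappa$. The implicit function theorem therefore gives a smooth zero near the edges $\kappa=0$ and $m=0$ as well. This zero is positive for $m>0$, so by uniqueness it corresponds to the limit cycle when $m,\kappa>0$.

We obtain a smooth family of periodic solutions with $I=m$ for $\kappa=0$ and $I=m+O(m^2)$. Then $\log(I/m)$ is smooth and vanishes for $m=0$ and for $\kappa=0$. Hence it is a smooth multiple of $\kappa m$.
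\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
In Steps 1--3 we take $m$ constant and $f=0$. We consider systems
\[
(\log J,\varphi)'=(0,\omega)+V(J,\varphi,m,\kappa)
\]
with smooth $V=(V_1,V_2)$, where the first equation means $J'=JV_1$ and $J$ may have either sign. We use changes of variables $\tilde J=Je^{\kappa H_1}$, $\tilde\varphi=\varphi+\kappa H_2$ with smooth $H(J,\varphi,m,\kappa)$. Compositions and inverses of such changes have the same form. The new system is of the same type, with
\begin{equation}\label{eq:change}
\tilde V=V+(1+\kappa V_2)\,\partial_\varphi H+\kappa JV_1\,\partial_JH
\end{equation}
at corresponding points. We drop the tildes after each change.

For real $\lambda$, the operator $\partial_\varphi+\lambda$ is invertible on smooth periodic functions of mean zero, and its inverse depends smoothly on $\lambda$. Indeed, it multiplies the $l$-th Fourier coefficient by $il+\lambda$, and $l\ne0$.

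\medskip\noindent\textbf{Step 1. Straightening the cycle.}
Let $G_0(\theta)$ be the value of $G$ on the solution of Lemma~\ref{lem:cycle}, and let $\tau=\langle(1+\kappa G_0)^{-1}\rangle$. Put
\[
J=Ie^{-\kappa m\Gamma},\qquad\varphi=\frac1\tau\int_0^\theta\frac{ds}{1+\kappa G_0(s)}.
\]
Since $G_0$ is divisible by $m$, both $\varphi-\theta$ and $\tau-1$ are smooth multiples of $\kappa m$. The circle $J=m$ is invariant, and on it $\varphi'=\omega/\tau=\omega+\nu$ with a smooth $\nu(m,\kappa)$. Hence
\[
V=(0,\nu)+\Delta\,\big(F_1(\varphi),G_1(\varphi)\big)+O(\Delta^2),
\]
where $F_1,G_1$ also depend smoothly on $(m,\kappa)$.

Put $k=\langle F_1\rangle$. For $m,\kappa>0$ the Floquet exponent of the cycle is $-mk$, so $k>0$. If $m=0$ or $\kappa=0$, then (\ref{eq:change}) and $\langle F\rangle=m-I$ give $k=1$. After decreasing $m_0$ we have $k>0$ on the whole compact set of parameters.

\medskip\noindent\textbf{Step 2. Terms linear in $\Delta$.}
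Define a smooth periodic function $a$ by
\[
1-\kappa ma(\varphi)=\exp\Big(\kappa m\tau\int_0^\varphi(F_1-k)\Big),
\]
and take $H=(\Delta a,0)$. Then $\tilde\Delta=(1-\kappa ma)\Delta+O(\Delta^2)$, and (\ref{eq:change}) gives
\[
\tilde V_1=\Delta\big((1-\kappa ma)F_1+\tau^{-1}\partial_\varphi a\big)+O(\Delta^2)=k\tilde\Delta+O(\tilde\Delta^2).
\]
With the new $G_1$ put $\beta=\langle G_1\rangle$, and take $H=(0,\Delta b)$, where $b$ is the solution of mean zero of
\[
\tau^{-1}\partial_\varphi b-\kappa mkb=\beta-G_1.
\]
We arrive at
\begin{equation}\label{eq:floquet}
V=(0,\nu)+\Delta\,(k,\beta)+\Delta^2V^*(J,\varphi,m,\kappa)
\end{equation}
with smooth $V^*$. Both changes fix the circle $J=m$ pointwise and have invertible derivative there. By compactness they are diffeomorphisms on a neighborhood of this circle of uniform size. The same will be true of the next change.

\medskip\noindent\textbf{Step 3. The circle $J=0$.}
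For small $|m|$ this circle lies in our neighborhood, and $1+\kappa V_2>0$ on it. Define an $\R^2$-valued function $H_0$ by
\[
\partial_\varphi H_0=\frac{v_0-V^*(0,\varphi)}{1+\kappa V_2(0,\varphi)},\qquad H_0(0)=0,
\]
where the vector $v_0(m,\kappa)$ is chosen to make $H_0$ periodic. Take $H=\chi(m)\Delta^2H_0$, with a cutoff $\chi$ of small support that equals $1$ near $m=0$. This change preserves the form (\ref{eq:floquet}). By (\ref{eq:change}), the new $V^*(0,\varphi)$ does not depend on $\varphi$ for $m$ near $0$. For the other values of $m$, the number $|J|$ is bounded below when $|\Delta|$ is small enough. Therefore
\begin{equation}\label{eq:Vstar}
|\partial_\varphi V^*|\le C|J|\qquad\text{for }|\Delta|\le3r,
\end{equation}
if $r$ is small.

The function $H$ of the total change in Steps 1--3 vanishes at $J=m=0$. By (\ref{eq:change}), this change preserves $\langle V\rangle$ up to $O(J^2+m^2)$. Since $\langle G\rangle=0$, we get $\nu+\beta\Delta=O(J^2+m^2)$. Thus $\nu=O(m^2)$ and $\beta=O(m)$.

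\medskip\noindent\textbf{Step 4. Slow variation of $m$.}
Now let $m$ depend on $t$. The right-hand side acquires a term $m'S(J,\varphi,m,\kappa)$ with smooth $S$. We make one more change, with $H=m'\,(a,b)$ for new functions $a,b$ of $(\varphi,m,\kappa)$. It is $O(\delta)$-close to the identity, and
\[
\Delta=\tilde\Delta+\kappa m'ma+O(|m'\tilde\Delta|+m'^2).
\]
In the new system, the coefficient of $m'$ at $\tilde\Delta=0$ is therefore
\[
S|_{J=m}+\tau^{-1}\partial_\varphi(a,b)+\kappa ma\,(k,\beta).
\]
Choose first $a$ and then $b$, both of mean zero, so that this equals $\langle S|_{J=m}\rangle$. We obtain (\ref{eq:normal}) for $f=0$, with $(g_1,g_2)=m'\langle S|_{J=m}\rangle$ and
\[
R=\Delta^2V^*+m'\Delta\,S_1+m'^2S_2+m''S_3,
\]
where the $S_l$ are smooth in $(J,\varphi,m,m',\kappa)$. Since $\partial_\rho=J\partial_J$, this formula and (\ref{eq:Vstar}) give (\ref{eq:R}).

By the chain rule, the force adds $fJ^{-1/2}$ times a smooth function. The inverse of the total change has the form (\ref{eq:coord}). It is the identity if $\kappa=0$, and its function $H$ vanishes at $J=m=m'=0$. For $|m|\le r$ it is a diffeomorphism near the circle $J=0$ that preserves this circle and the sign of $J$. Finally, for $m'=0$ Steps 2--4 do not move the circle $J=m$. This proves (1).
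\end{proof}

We fix $r$ so small that, for $|\Delta|\le r$ and small $\delta$,
\begin{equation}\label{eq:small}
|R_1|\le\tfrac12k|\Delta|+C\delta,\qquad|\partial_\rho R_1|\le\tfrac12kJ.
\end{equation}

\section{Estimates over half a period.}\label{sec:estimates}

\subsection{The rescaled system.}
Fix $M>0$ and an integer $d\ge2$. We study two oscillators $z_l=X_l-iU_l$, $l=1,2$, of the form (\ref{eq:one}), with
\begin{equation}\label{eq:system}
\begin{aligned}
\omega_1&=\omega,&m_1&=\cos\delta t,&f_1&=\eps_1X_2\cos((d-1)\omega t),\\
\omega_2&=d\omega,\quad&m_2&=-\cos\delta t,\quad&f_2&=\eps_2X_1^d .
\end{aligned}
\end{equation}
If in (\ref{eq:vpo}) we divide all variables by $\sqrt A$ and use $At$ as time, we get (\ref{eq:system}) with
\begin{equation}\label{eq:scaling}
d=2,\quad\omega=\frac{\omega_0}A,\quad\delta=\frac{2\pi}{AT},\quad\eps_1=\frac{\eps}{\omega_0A},\quad\eps_2=\frac{\eps}{2\omega_0\sqrt A}.
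\end{equation}
Put $\eta=\sqrt\delta$.

\begin{definition}
A sequence of positive parameters $(\omega,\delta,\eps_1,\eps_2)$ is \emph{admissible} if $\omega\ge1/M$, $\omega/\delta\in\mathbb N$, and
\[
\delta\to0,\qquad\eps_l/\eta\to0,\qquad\delta\log\eps_l\to0\qquad(l=1,2).
\]
\end{definition}

We work along an admissible sequence, and all assertions refer to its sufficiently late terms. We use a large auxiliary number $L\ge L_0(M,d)$. In this section $C$ and $c$ denote positive constants that depend only on $M$ and $d$, while $C_L$ and $c_L$ may also depend on $L$. The symbol $o(1)$ denotes a quantity that tends to zero along the sequence, for fixed $L$, uniformly over the times and initial data under consideration.

Consider one of the half periods $[0,\pi/\delta]$ and $[\pi/\delta,2\pi/\delta]$. Shift time so that it becomes $[-t_h,t_h]$, where $t_h=\pi/(2\delta)$. This adds a constant $\vartheta$ to the argument of the cosine in $f_1$. One oscillator now has the parameter $-\sin\delta t$, and we call it the \emph{sender}. The other has the parameter $\sin\delta t$, and we call it the \emph{receiver}. Let $\ell$ be the degree of the force that acts on the receiver. Thus $\ell=d$ on the first half period and $\ell=1$ on the second. Put $t_L=L/\eta$.

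At any time we describe one oscillator, called \emph{active} and denoted by $z$, in the coordinates $(\rho,\varphi)$ of Theorem~\ref{thm:normal}. Its parameter is denoted by $m$. The other oscillator is called \emph{passive}. It has the parameter $-m$ and is described by its complex coordinate $w$. Subscripts $z$ and $w$ indicate the corresponding frequencies, couplings and forces, so that
\[
|f_z|\le\eps_z|w|^p,\qquad|f_w|\le\eps_w|z|^q,\qquad\{p,q\}=\{1,d\}.
\]
We write $(\xi,\psi,\zeta)$ for the variation of $(\rho,\varphi,w)$, that is, for a solution of the variational equations. The aim of this section is the following theorem.

\begin{theorem}\label{thm:half}
Let $t_0\in[-t_h,-t_h/3]$. Assume that at time $t_0$, with the sender active,
\begin{equation}\label{eq:initial}
|\Delta|\le2\eta,\qquad|w|\le\eta,\qquad\max(|\xi|,|\psi|,|\zeta|/\eta)\le1.
\end{equation}
Then the solution exists up to time $t_h$. At that time, with the receiver active,
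\[
|\rho|+|w|=o(\eta),\qquad|\xi|+|\zeta|/\eta=o(1),\qquad|\psi-\ell\psi(t_0)|\le C|\xi(t_0)|+o(1).
\]
\end{theorem}

We first prove a general estimate, and then apply it to the successive stages of the motion.

\subsection{Regular solutions.}
Put
\[
n(t)=|\sin\delta t|+\eta,\qquad K(t,s)=\exp\Big(-c_1\int_s^tn\Big),\qquad-t_h\le s\le t\le t_h,
\]
where $c_1=c_1(M)>0$ is fixed in the proof of Lemma~\ref{lem:regular}. For any constant $C'>0$ we have $|\sin\delta t|\ge C'\eta$ outside an interval of length $O(1/\eta)$. Hence
\begin{equation}\label{eq:absorb}
C'\eta(t-s)\le\int_s^t|\sin\delta t'|\,dt'+C'',
\end{equation}
with $C''$ depending only on $C'$. Since $|(\log n)'|\le\eta$, it follows that for each real $a$
\begin{equation}\label{eq:kernel}
K(t,s)^{1/2}\,n(s)^a\le C_a\,n(t)^a,\qquad\int_{-t_h}^tK(t,s)\,n(s)^a\,ds\le C_a\,n(t)^{a-1}.
\end{equation}
The second inequality follows from the first, applied with $a-1$, and from the bound $\int K(t,s)^{1/2}n(s)\,ds\le2/c_1$. We also have
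\begin{equation}\label{eq:integrals}
\int_s^{t_h}\eta K(t,s)\,dt\le C,\qquad\int_{-t_h}^{t_h}\delta\,n^{-1/2}dt\le C.
\end{equation}

\begin{definition}
A solution, with a given choice of the active oscillator, is \emph{regular} on a time interval if on this interval
\begin{equation}\label{eq:regular}
J>0,\qquad|\Delta|\le r,\qquad|w|^2\le\eta,\qquad|f_z|\le\eta J^{1/2}.
\end{equation}
\end{definition}

Along a regular solution $\rho'$ is bounded, so $J$ cannot reach zero in finite time. Hence regularity can be lost only when one of the last three inequalities becomes an equality. Differential inequalities for absolute values and norms are understood to hold almost everywhere.

\begin{lemma}\label{lem:regular}
Assume that a solution is regular on $[t_0,t_1]\subset[-t_h,t_h]$, that $m\ge0$ there, and that $|w(t_0)|\le w_0$, where $w_0>0$. Put
\begin{gather*}
W(t)=w_0K(t,t_0)+\eps_w\int_{t_0}^tK(t,s)J(s)^{q/2}ds,\qquad\Phi=\eps_zJ^{-1/2}W^p,\\
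\mathcal E=\int_{t_0}^{t_1}\big(J\Delta^2+\delta|\Delta|+\delta^2+\Phi\big)\,dt .
\end{gather*}
\begin{enumerate}
\item[(i)] Whenever $m\ge L\eta/2$, we have $(\log(J/m))'\ge cm$ if $J\le m/2$, and $(\log(J/m))'<0$ if $J\ge3m/2$.
\item[(ii)] We have $|w|\le CW$, $|f_z|J^{-1/2}\le C\Phi$ and
\begin{equation}\label{eq:Delta}
|\Delta|'\le-cJ|\Delta|+C\delta+CJ\Phi.
\end{equation}
If $J\Phi\le C'\delta$, then $\mathcal E\le C(1+C')(\max|\Delta|+\delta)+\int_{t_0}^{t_1}\Phi$.
\item[(iii)] Let $S_0=|\xi(t_0)|+|\psi(t_0)|+|\zeta(t_0)|/w_0$. If $\mathcal E\le c$, then for $t_0\le s\le t\le t_1$
\begin{gather*}
|\zeta(t)|\le CS_0W(t),\qquad|\xi(t)|\le|\xi(t_0)|\,e^{-c\int_{t_0}^tJ}+C\mathcal ES_0,\\
|\psi(t)-\psi(s)|\le C|\xi(s)|+C\mathcal ES_0 .
\end{gather*}
\end{enumerate}
If we assume only $m\ge-L\eta$, then (ii) and (iii) hold with the same $K$ and with constants $C_L,c_L$.
\end{lemma}

\begin{proof}
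By (\ref{eq:normal}), (\ref{eq:small}) and (\ref{eq:regular}) we have
\begin{equation}\label{eq:rho}
|\rho'-k\Delta|\le\tfrac12k|\Delta|+C\eta .
\end{equation}
If $m\ge L\eta/2$, then $|m'/m|\le\eta\le2m/L$. This gives (i) for large $L$.

For the passive oscillator $w=X-iU$ we use the time dependent norm
\[
\|w\|^2=X^2+U^2+2\alpha m\omega_w^{-1}XU,\qquad\alpha=1/(2+M^2),
\]
which is uniformly equivalent to $|w|$. Along the linear system $X'=\omega_wU$, $U'=-\omega_wX-mU$ we have
\[
(\|w\|^2)'=-2m\big((1-\alpha)U^2+\alpha X^2+\alpha m\omega_w^{-1}XU\big)+O(\delta)|w|^2 .
\]
The quadratic form in brackets is uniformly positive definite, because $\alpha M^2<4(1-\alpha)$. Put $m_-=\max(-m,0)$. Including the cubic term and the force, we get
\begin{equation}\label{eq:passive}
\|w\|'\le\big(-c|m|+C(m_-+\delta+|w|^2)\big)\|w\|+C\eps_wJ^{q/2}.
\end{equation}
By (\ref{eq:coord}) the variation of $z$ equals
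\begin{equation}\label{eq:varz}
z\,\big(\xi/2+i\psi+J\,\partial_Jh\;\xi+\partial_\varphi h\;\psi\big).
\end{equation}
Hence $\|\zeta\|$ satisfies the same linear inequality (\ref{eq:passive}) as $\|w\|$, with the last term multiplied by $|\xi|+|\psi|$.

Let $c_1$ be half of the constant $c$ in (\ref{eq:passive}). From $|w|^2\le\eta$, (\ref{eq:absorb}) and Gronwall's inequality we obtain
\[
|w|\le CW,\qquad|\zeta|\le CSW,\qquad\text{where } S=\frac{|\zeta(t_0)|}{w_0}+\max_{[t_0,t_1]}(|\xi|+|\psi|).
\]
If only $m_-\le L\eta$ is known, the same holds with $C_L$. This is the only place where the sign of $m$ is used.

The bound on $f_z$ follows, and (\ref{eq:Delta}) follows from $\Delta'=m'-J\rho'$, (\ref{eq:normal}) and (\ref{eq:small}). If $J\Phi\le C'\delta$, we integrate (\ref{eq:Delta}) over an interval of length at most $\pi/\delta$ and get $\int J|\Delta|\le C(1+C')$. This gives the bound on $\mathcal E$ and proves (ii).

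The variation of $f_z$ is at most $C\eps_z|w|^{p-1}|\zeta|\le CSJ^{1/2}\Phi$. Let $E$ be the integrand of $\mathcal E$. Differentiating (\ref{eq:normal}) and using (\ref{eq:R}) and (\ref{eq:small}), we find
\[
|\xi|'\le-cJ|\xi|+CES,\qquad|\psi'|\le CJ|\xi|+CES .
\]
The first inequality gives $|\xi(t)|+c\int_s^tJ|\xi|\le|\xi(s)|+C\mathcal ES$. The second then gives $|\psi(t)-\psi(s)|\le C|\xi(s)|+C\mathcal ES$. Taking $s=t_0$ we see that $S\le CS_0+C\mathcal ES$. So $S\le CS_0$ when $\mathcal E$ is small, and (iii) follows.
\end{proof}

\subsection{Decay of the sender.}
In this and the next subsection the sender is active, so that $m=-\sin\delta t$ and $q=\ell$. We assume (\ref{eq:initial}) at a time $t_0\in[-t_h,-t_h/3]$. Note that $m(t_0)\ge1/2$.

\begin{lemma}\label{lem:decay}
The solution is regular on $[t_0,t_L]$. The number $\psi_*=\psi(0)$ satisfies
\begin{equation}\label{eq:psistar}
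|\psi_*-\psi(t_0)|\le C|\xi(t_0)|+o(1).
\end{equation}
On $[-t_L,t_L]$ we have
\begin{gather*}
c_L\eta\le J\le C_L\eta,\qquad f_zJ^{-1/2}=o(\eta),\qquad|w|+|\zeta|\le C_L\,\eps_w\eta^{\ell/2-1},\\
\xi=o(1),\qquad\psi=\psi_*+o(1).
\end{gather*}
At $t=-t_L$ we have $J\ge m/2$ and $|w|+|\zeta|\le CL^{\ell/2}\eps_w\eta^{\ell/2-1}$.
\end{lemma}

\begin{proof}
The inequalities (\ref{eq:regular}) are strict at $t_0$. Consider any interval $[t_0,t_1]$, $t_1\le t_L$, on which the solution is regular.

By Lemma~\ref{lem:regular}(i) we have $m/2\le J\le3m/2$ for $t\le-t_L$. For $|t|\le t_L$ we have $\Delta\le L\eta$, so (\ref{eq:rho}) gives $\rho'\le C_L\eta$ and hence $J\le C_L\eta$. Then $|\rho'|\le C_L\eta$, and so $J\ge c_L\eta$. Thus $c_Ln\le J\le C_Ln$ on $[t_0,t_1]$.

Take $w_0=\eta$. By (\ref{eq:kernel}),
\begin{equation}\label{eq:W1}
W\le\eta K(t,t_0)+C_L\,\eps_wn^{q/2-1},
\end{equation}
and for $t\le-t_L$ the constant does not depend on $L$. In particular $W=o(\eta^{1/2})$. Since $n(t_0)\ge1/2$, (\ref{eq:kernel}) and (\ref{eq:W1}) also give $W\le C_L\eta\,n^{q/2-1}$. If $(p,q)=(1,d)$, then $W\le C_L\eta$. If $(p,q)=(d,1)$, then $W\le C_L\eta^{1/2}$. In both cases $W^p\le C_L\eta$, and therefore
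\[
\Phi\le C_L\,\eps_z\eta\,n^{-1/2}=o(\delta)\,n^{-1/2}=o(\eta).
\]
Now (\ref{eq:Delta}) gives $|\Delta|'\le-c_L\eta|\Delta|+C_L\delta$, whence $|\Delta|\le C_L\eta$. By Lemma~\ref{lem:regular}(ii) all inequalities in (\ref{eq:regular}) are strict at $t_1$. Hence the solution is regular up to $t_L$. The same lemma and (\ref{eq:integrals}) give $\mathcal E=o(1)$.

We apply Lemma~\ref{lem:regular}(iii) with $S_0\le3$. Since $\int_{t_0}^{-t_L}J\ge c/\delta$, we get $\xi=o(1)$ on $[-t_L,t_L]$, and then $\psi=\psi_*+o(1)$ there. On $[t_0,-t_L]$ the constants of the lemma do not depend on $L$, and this gives (\ref{eq:psistar}).

For $t\ge-t_L$ the first term in (\ref{eq:W1}) is at most $e^{-c/\delta}$. This is $o(\eps_w\eta^{\ell/2-1})$, because $\delta\log\eps_w\to0$. The bounds on $w$ and $\zeta$ follow.
\end{proof}

\subsection{Transfer of the phase.}
Define the positive functions
\[
j(\sigma)=\frac{e^{-\sigma^2/2}}{\int_{-\infty}^\sigma e^{-s^2/2}\,ds},\qquad
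B(\sigma)=\mu\,e^{\sigma^2/4}\int_{-\infty}^\sigma e^{-s^2/4}j(s)^{\ell/2}\,ds,
\]
where $\mu=1$ if $\ell=d$ and $\mu=1/2$ if $\ell=1$. The second integral converges because $j(s)\sim|s|$ as $s\to-\infty$.

\begin{lemma}\label{lem:transfer}
At $t=t_L$ we have
\[
|z|^2=4\eta\,(j(L)+o(1)),\qquad|w|=\eps_w\eta^{\ell/2-1}(B(L)+o(1)).
\]
At this time the variation of $z$ is $z\,(i\psi_*+o(1))$, and $\zeta=w\,(i\ell\psi_*+o(1))$.
\end{lemma}

\begin{proof}
It suffices to show that, for any choice of initial data along the sequence, every subsequence has a further subsequence along which the assertions hold. We may therefore pass to subsequences freely, and we assume that $\psi_*$ and $\vartheta\bmod2\pi$ converge. We use the time $\sigma=\eta t$. Lemma~\ref{lem:decay} holds for every large $L$, so its estimates are available on every compact interval of $\sigma$. On such an interval (\ref{eq:normal}) gives
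\[
\frac{d}{d\sigma}\log\frac J\eta=-\sigma-\frac J\eta+o(1),\qquad\frac d{d\sigma}(\varphi-\omega_zt)=o(1).
\]
By the Arzel\`a--Ascoli theorem we may assume that $\varphi-\omega_zt$ converges modulo $2\pi$ to a constant $\alpha$, and that $\eta/J$ converges locally uniformly on $\R$ to a solution of $dY/d\sigma=\sigma Y+1$. Lemma~\ref{lem:decay} gives $0<Y(-L)\le2/L$ for all large $L$. This forces $Y=1/j$.

By (\ref{eq:coord}), (\ref{eq:varz}) and Theorem~\ref{thm:normal}(1), it follows that
\[
z=2\sqrt{\eta j}\;e^{i(\omega_zt+\alpha)}(1+o(1))
\]
and that the variation of $z$ is $z(i\psi_*+o(1))$, locally uniformly in $\sigma$.

The receiver satisfies
\[
w'=i\omega_ww+\tfrac12\big(\sin\delta t-(\Rea w)^2\big)(w-\bar w)-if_w .
\]
Define $b$ and $b_1$ by $(w,\zeta)=\eps_w\eta^{\ell/2-1}e^{i\omega_wt}(b,b_1)$. By Lemma~\ref{lem:decay} they are locally bounded, and $|w|^2=o(\eta)$. Hence
\begin{align*}
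\frac{db}{d\sigma}&=\frac\sigma2\big(b-\bar b\,e^{-2i\omega_wt}\big)-ij^{\ell/2}\,\Pi+o(1),\\
\frac{db_1}{d\sigma}&=\frac\sigma2\big(b_1-\bar b_1e^{-2i\omega_wt}\big)-ij^{\ell/2}\psi_*\,\partial_\alpha\Pi+o(1),
\end{align*}
where
\[
\Pi=\begin{cases}
\big(2\cos(\omega t+\alpha)\big)^de^{-id\omega t},&\ell=d,\\
2\cos(d\omega t+\alpha)\cos((d-1)\omega t+\vartheta)\,e^{-i\omega t},&\ell=1.
\end{cases}
\]
As a trigonometric polynomial in $\omega t$, the function $\Pi$ has the constant term $\Pi_0=e^{id\alpha}$ in the first case and $\Pi_0=\frac12e^{i(\alpha-\vartheta)}$ in the second. In both cases $|\Pi_0|=\mu$ and $\partial_\alpha\Pi_0=i\ell\Pi_0$.

The derivatives of $b$ and $b_1$ are locally bounded, so we may assume that $b$ and $b_1$ converge locally uniformly. Since $\omega t=(\omega/\eta)\sigma$ and $\omega/\eta\to\infty$, the Riemann--Lebesgue lemma removes all oscillating terms from the integrated equations. The limits, which we denote by the same letters, satisfy
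\[
\frac{db}{d\sigma}=\frac\sigma2\,b-i\Pi_0\,j^{\ell/2},\qquad
\frac{db_1}{d\sigma}=\frac\sigma2\,b_1+i\ell\psi_*\big(-i\Pi_0\,j^{\ell/2}\big).
\]
By the last assertion of Lemma~\ref{lem:decay} they grow at most polynomially as $\sigma\to-\infty$. Multiplying by $e^{-\sigma^2/4}$ and integrating from $-\infty$, we obtain $b=-i\Pi_0B/\mu$ and $b_1=i\ell\psi_*b$. Since $B(L)>0$, the lemma follows.
\end{proof}

\subsection{Growth of the receiver.}
At time $t_L$ we exchange the roles. From now on the receiver is active, so that $m=\sin\delta t$ and $p=\ell$. This is possible by Theorem~\ref{thm:normal}(1), since at time $t_L$ the receiver is close to, but not at, the origin.

For large $L$ we have $4j(L)<L^{-2}$ and $B(L)>3$. Put $w_0=\eta^{1/2}/L$. In the new notation, Lemma~\ref{lem:transfer}, (\ref{eq:varz}) and (\ref{eq:psistar}) show that at time $t_L$
\begin{equation}\label{eq:start}
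\begin{gathered}
J^{1/2}\ge\eps_z\eta^{p/2-1},\qquad J=o(\eta),\qquad|w|\le w_0,\\
\xi=o(1),\qquad\psi=\ell\psi_*+o(1),\qquad|\psi|+|\zeta|/w_0\le C .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:growth}
The solution is regular on $[t_L,t_h]$. For this interval
\[
\mathcal E\le C/L+o(1),\qquad|\Delta(t_h)|\le C\delta,\qquad W(t_h)=o(\eta).
\]
\end{lemma}

\begin{proof}
By (\ref{eq:start}) the inequalities (\ref{eq:regular}) are strict at $t_L$. Consider any interval $[t_L,t_1]$, $t_1\le t_h$, on which the solution is regular.

By Lemma~\ref{lem:regular}(i), $\log(J/m)$ increases at a rate of at least $cm$ until the first time $t_*$, if there is one, at which $J=m/2$. After $t_*$ we have $m/2\le J\le3m/2$. Since $m$ is increasing, it follows that
\begin{equation}\label{eq:monotone}
J\le2n,\qquad J(s)\le3J(t)\quad\text{for }s\le t.
\end{equation}
Up to time $t_*$ we have
\[
c\int_{t_L}^t\sin\delta s\,ds\le\log\frac1{J(t_L)}=o(1/\delta),
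\]
by (\ref{eq:start}) and $\delta\log\eps_z\to0$. Hence $m=o(1)$ and $\Delta=o(1)$ up to time $t_*$.

From (\ref{eq:kernel}) and (\ref{eq:monotone}) we get
\begin{equation}\label{eq:W2}
W\le w_0K(t,t_L)+C\eps_wJ^{q/2}/n\le\big(1/L+o(1)\big)\eta^{1/2}.
\end{equation}
We raise the first inequality to the power $p$. For the first term we use the bound $\eps_zJ^{-1/2}\le C\eta^{1-p/2}$, which follows from (\ref{eq:start}) and (\ref{eq:monotone}). For the second we use $pq=d\ge2$ and $\eps_w/n\le1$. This gives
\begin{equation}\label{eq:Phi2}
\Phi\le\frac CL\,\eta K(t,t_L)+C\eps_z\eps_w\frac{J^{(d-1)/2}}n\le\frac CL\,\eta K(t,t_L)+o(\delta)\,n^{-1/2}.
\end{equation}
In particular $\Phi\le(C/L+o(1))\eta$. By (\ref{eq:kernel}) we have $n(t)K(t,t_L)\le Cn(t_L)\le CL\eta$, so $J\Phi\le C\delta$. Thus (\ref{eq:Delta}) becomes
\begin{equation}\label{eq:Delta2}
|\Delta|'\le-cJ|\Delta|+C\delta .
\end{equation}
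After $t_*$ we have $J\ge\eta$, and so $|\Delta|\le\max(|\Delta(t_*)|,C\eta)=o(1)$.

For large $L$, these bounds and Lemma~\ref{lem:regular}(ii) show that all inequalities in (\ref{eq:regular}) are strict at $t_1$. Hence the solution is regular up to $t_h$. The bound on $\mathcal E$ follows from Lemma~\ref{lem:regular}(ii), (\ref{eq:Phi2}) and (\ref{eq:integrals}). On $[t_h/3,t_h]$ we have $J\ge1/4$, so (\ref{eq:Delta2}) gives $|\Delta(t_h)|\le C\delta$. Finally, (\ref{eq:W2}) gives $W(t_h)\le e^{-c/\delta}+C\eps_w=o(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Since $m(t_h)=1$, Lemma~\ref{lem:growth} and Lemma~\ref{lem:regular}(ii) give $|\rho|+|w|=o(\eta)$ at time $t_h$. For large $L$ we can apply Lemma~\ref{lem:regular}(iii) on $[t_L,t_h]$, with $S_0\le C$ by (\ref{eq:start}). We get $\zeta(t_h)=o(\eta)$ and
\[
|\xi(t_h)|+|\psi(t_h)-\ell\psi_*|\le C/L+o(1).
\]
The left-hand side does not depend on $L$, and $L$ is arbitrarily large. So the left-hand side is $o(1)$. Together with (\ref{eq:psistar}) this proves the theorem.
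\end{proof}

\section{Applications.}\label{sec:applications}

\subsection{Solenoids of every degree.}
Let $P$ now denote the map from time $0$ to time $2\pi/\delta$ for the system (\ref{eq:system}). At both times $m_1=1$ and $m_1'=0$, so the coordinates $(\rho,\varphi)$ of the first oscillator are the same. Put
\[
\mathcal B=\{\varphi\in\T,\ |\rho|\le\eta,\ |z_2|\le\eta\}.
\]
This is a solid torus around the limit cycle of the first oscillator.

\begin{theorem}\label{thm:general}
Let $d\ge2$ and $\gamma\in(0,\frac14]$. For all sufficiently late terms of an admissible sequence, the map $P$ satisfies the assumptions of Theorem~\ref{thm:criterion} on $\mathcal B$, in suitable coordinates. In particular, it has a uniformly hyperbolic attractor on which it is conjugate to the shift on $\Sigma_d$.
\end{theorem}

\begin{proof}
Points of $\mathcal B$ satisfy $|\Delta|=|1-e^\rho|\le2\eta$. Apply Theorem~\ref{thm:half} with $t_0=-t_h$ on the first half period, where $\ell=d$. Its conclusion allows us to apply it again on the second half period, where $\ell=1$, after dividing the variation by a constant.

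Thus $P$ is defined on a neighborhood of $\mathcal B$, and $P(\mathcal B)\subset\operatorname{int}\mathcal B$. Being a flow map, it is a diffeomorphism onto its image. Write $P(\varphi,v)=(\bar\varphi,\bar v)$, where $v=(\rho,z_2/\eta)$ ranges over a compact convex subset of $\R^3$. The estimates for the variations give
\[
|\partial_\varphi\bar\varphi-d|+\|\partial_\varphi\bar v\|+\|\partial_v\bar v\|\le\gamma_1,\qquad\|\partial_v\bar\varphi\|\le C
\]
on $\mathcal B$, with a positive $\gamma_1=o(1)$. Replace $v$ by $\gamma_1^{-1/2}v$. Then all four blocks of $DP-\operatorname{diag}(d,0,0,0)$ are $O(\gamma_1^{1/2})$. So the norm of this matrix is eventually at most $\gamma$.
\end{proof}

\subsection{The Kuznetsov system -- proof of Theorem~\ref{thm:main}.}
Suppose that for some $M$ no constant $c$ works. For $c=1,\frac12,\frac13,\dots$ choose parameters that satisfy the assumptions and violate the conclusion. The rescaled parameters (\ref{eq:scaling}) satisfy $\omega\ge1/M$, $\omega/\delta=\omega_0T/2\pi\in\mathbb N$ and
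\[
\delta\le2\pi c,\qquad\eps_l\le c\,\eta,\qquad0\le\delta\log(1/\eps_l)\le2\pi c+\delta\log2 .
\]
They form an admissible sequence, which contradicts Theorem~\ref{thm:general} with $d=2$. \qed

\subsection{Periodic orbits, exponents and the basin -- proof of Theorem~\ref{thm:dynamics}.}
The shift on $\Sigma_2$ is the inverse limit of the doubling map of the circle. Like that map, it is topologically mixing, has entropy $\log2$, and its $N$-th iterate has $2^N-1$ fixed points. These properties pass to $P|_{\mathcal A}$ by conjugacy.

As in the previous subsection, it suffices to prove (1) and (2) for the late terms of an admissible sequence. Assertion (1) follows from Theorems~\ref{thm:general} and~\ref{thm:criterion}.

Suppose that (2) fails along a subsequence. Then there are solutions of (\ref{eq:system}) with $\Lambda^{-1}\le|z_1(0)|^2\le\Lambda$ and $|z_2(0)|^2\le\Lambda$ that do not arrive in $\mathcal B$ at time $2\pi/\delta$. We may assume that their initial values converge, and that $\omega$ converges in $[1/M,\infty]$. Since $|z_l|'\le|z_l|+|f_l|$ and $\eps_l\to0$, the solutions are eventually uniformly bounded on each bounded time interval.

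If $\omega$ has a finite limit, the solutions converge locally uniformly to solutions of two uncoupled van der Pol equations, with $m=1$ and $m=-1$. The first tends to its limit cycle. The second tends to $0$, by LaSalle's principle applied to $|z_2|^2$.

If $\omega\to\infty$, the functions $z_le^{-i\omega_lt}$ are locally equicontinuous. By the Riemann--Lebesgue lemma, as in Lemma~\ref{lem:transfer}, a subsequence converges to a solution of
\[
a_1'=\tfrac12\big(1-|a_1|^2/4\big)a_1,\qquad a_2'=\tfrac12\big(-1-|a_2|^2/4\big)a_2,\qquad a_1(0)\ne0.
\]
Here $|a_1|\to2$ and $a_2\to0$. For $\kappa=0$ the circle $|z|=2$ is the circle $J=1$.

Take the first oscillator as active. Its coordinates depend continuously on $(m,m',\kappa)$. So in both cases, for every $r'>0$ there is a fixed time $t_1$ at which $|\Delta|+|w|\le r'$ for all late terms.

On $[t_1,\pi/(3\delta)]$ we have $m\ge1/2$. The inequality (\ref{eq:passive}) was derived without using the bound $|w|^2\le\eta$. As long as $|\Delta|$ and $|w|$ stay below a small constant, it gives, together with (\ref{eq:normal}) and (\ref{eq:small}),
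\[
\|w\|'\le-c'\|w\|+C\eps_2,\qquad|\Delta|'\le-c'|\Delta|+C\delta+C\eps_1,
\]
with $c'=c'(M)>0$. If $r'$ is small, these inequalities therefore hold on the whole interval, and $|\Delta|+|w|=o(\eta)$ at time $\pi/(3\delta)$. In the shifted time of Section~\ref{sec:estimates} this is the moment $-t_h/3$. Two applications of Theorem~\ref{thm:half} show that the solution lies in $\mathcal B$ at time $2\pi/\delta$. This contradiction proves (2). \qed

\section{Conclusions.}

We have shown that Kuznetsov's phase doubling mechanism produces a hyperbolic solenoid throughout the unbounded parameter region (\ref{eq:region}). The result is for the original equations and does not require the oscillators to be weakly nonlinear.

A transitive hyperbolic attractor of a $C^2$ diffeomorphism carries an SRB measure, which gives the time averages of continuous functions for Lebesgue almost every point of its basin \cite[Chapter 4]{B}. Hence almost all initial states in the set of Theorem~\ref{thm:dynamics}(2) have the same statistics.

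Our proof gives no numerical value of $c$, and the topological type of the attractor at the point (\ref{eq:point}) remains open. The data in \cite{W} support the expected answer. The non-rigorous search reported there found $105$ periodic points of period at most six, and $\Sigma_2$ has exactly $1+2+6+12+30+54=105$ such points.

\begin{thebibliography}{GKR}

\bibitem[B]{B} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem[DKK]{DKK} V.M. Doroshenko, V.P. Kruglov and S.P. Kuznetsov, \emph{Smale--Williams solenoids in a system of coupled Bonhoeffer--van der Pol oscillators}, Russian J. Nonlinear Dyn. 14 (2018), 435--451.

\bibitem[GKR]{GKR} S.D. Glyzin, A.Yu. Kolesov and N.Kh. Rozov, \emph{The annulus principle in the existence problem for a hyperbolic strange attractor}, Sb. Math. 207 (2016), 490--518.

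\bibitem[GS]{GS} A.A. Grin and K.R. Schneider, \emph{Dulac--Cherkas functions for van der Pol equivalent systems}, International Workshop QUALITDE--2020, Tbilisi, 2020.

\bibitem[H]{H} R. Haberman, \emph{Slowly varying jump and transition phenomena associated with algebraic bifurcation problems}, SIAM J. Appl. Math. 37 (1979), 69--106.

\bibitem[K]{K} S.P. Kuznetsov, \emph{Example of a physical system with a hyperbolic attractor of the Smale--Williams type}, Phys. Rev. Lett. 95 (2005), 144101.

\bibitem[KH]{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem[KKS]{KKS} P.V. Kuptsov, S.P. Kuznetsov and I.R. Sataev, \emph{Hyperbolic attractor of Smale--Williams type in a system of two coupled non-autonomous amplitude equations}, arXiv:0804.3677.

\bibitem[KS]{KS} S.P. Kuznetsov and I.R. Sataev, \emph{Hyperbolic attractor in a system of coupled non-autonomous van der Pol oscillators: Numerical test for expanding and contracting cones}, Phys. Lett. A 365 (2007), 97--104.

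\bibitem[P]{P} L. Perko, \emph{Differential Equations and Dynamical Systems}, third edition, Springer, 2001.

\bibitem[SST]{SST} L. Shilnikov, A. Shilnikov and D. Turaev, \emph{Showcase of blue sky catastrophes}, arXiv:1310.5233.

\bibitem[SVM]{SVM} J.A. Sanders, F. Verhulst and J. Murdock, \emph{Averaging Methods in Nonlinear Dynamical Systems}, second edition, Springer, 2007.

\bibitem[W]{W} D. Wilczak, \emph{Uniformly hyperbolic attractor of the Smale--Williams type for a Poincar\'e map in the Kuznetsov system}, SIAM J. Appl. Dyn. Syst. 9 (2010), 1263--1283; arXiv:1006.0614.

\end{thebibliography}
\end{document}
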